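\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\l{\lambda}
\def\e{\varepsilon}
\def\a{\alpha}
\def\G{\Gamma}
\def\D{\Delta}
\def\p{\partial}
\def\T{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\tu{\tilde u}
\def\tB{\tilde B}
\def\les{\lesssim}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Blow-up for quadratic derivative NLS]{Finite Time Blow-up for Quadratic Derivative Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger equations on $\R^n$, $n\geq2$, with a quadratic nonlinearity containing one derivative. Under an algebraic condition, which holds for $\bar u\,\p_1u$ and, when $n\geq 3$, for a generic nonlinearity, we construct Schwartz solutions whose local $L^1$ norm becomes infinite in finite time. For these equations we deduce that the regularity threshold $s_c+1$ and the exponential lifespan bound in the local theory of Bejenaru and Tataru are both optimal.
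\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the formation of singularities for
\begin{equation}\label{E}
iu_t+\D u=Q(u),\qquad x\in\R^n,\quad n\geq2,
\end{equation}
where $Q$ is the general quadratic nonlinearity with one derivative:
\[
Q(u)=B(u)\cdot\nabla u+\tB(u)\cdot\nabla\bar u,\qquad B(u)=au+b\bar u,\quad \tB(u)=cu+d\bar u,
\]
with $a,b,c,d\in\C^n$. The equation is invariant under $u\mapsto \ell u(\ell^2t,\ell x)$, so its scaling exponent is $s_c=\frac n2-1$.

The main obstacle to solving \eqref{E} is already present in the linear equation $iu_t+\D u=B(x)\cdot\nabla u$. A high frequency wave which travels along a ray of direction $\omega$ has its amplitude multiplied by
\begin{equation}\label{gain}
\exp\Big(\frac12\,\mathrm{Re}\int B(x+r\omega)\cdot\omega\,dr\Big).
\end{equation}
We call the exponent the \emph{gain}. Mizohata \cite{Mi} showed that $L^2$ well-posedness requires the gain to be bounded. In \eqref{E} the gain is linear in $u$, hence the data must have some decay; for ill-posedness without decay see Christ \cite{Chr} and Kondo and Okamoto \cite{KO}.

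Kenig, Ponce and Vega \cite{KPV} solved \eqref{E} locally in time for smooth and decaying data. For $n=2$, Bejenaru \cite{B1} reached all $s>s_c$ for small data with decay and one angular derivative, and in \cite{B2} he reached $s>s_c+1$ without the angular derivative. In the second result the data belong to the space with norm
\[
\|f\|_{\mathcal DH^s}^2=\sum_{\l\geq1\ \mathrm{dyadic}}\l^{2s}\Big(\sup_{x_0,\,|\omega|=1}\ \sum_{j\geq0}\|f_\l\|_{L^2(|x-x_0-j\l\omega|<\l)}\Big)^2,
\]
where $f_\l$ are the Littlewood--Paley pieces of $f$. Bejenaru and Tataru \cite{BT} then treated large data in all dimensions.

\begin{theorem}[\cite{BT}]\label{TBT}
Let $n\geq2$ and $s>s_c+1$. A datum of norm at most $M$ in $\mathcal DH^s$ generates a unique solution of \eqref{E} in $C([0,T];\mathcal DH^s)$, with $T=e^{-CM}$.
\end{theorem}

Three questions come with this theorem. Do the solutions ever break down? Is the exponential in the lifespan real? Is $s_c+1$ the right threshold? A negative result below $s_c+1$ was predicted in \cite{B1} and left open in \cite{B2}, and in \cite{BT} the theorem is expected to be sharp for generic nonlinearities.

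The blow-up results we know for related equations rely on special structure. In one dimension a Hopf--Cole transformation is sometimes available, see \cite{Oz}, \cite{OS}, \cite{CGKO}, and for $|u|^p$ one can use the sign of the nonlinearity, see \cite{IW}. For a general $Q$ there is no such transformation, no sign and no conserved energy. We show that the amplification \eqref{gain} is by itself a mechanism for blow-up, and that it answers all three questions.

For $\omega\in\R^n$ we define
\[
q(\omega)=(b-c)\cdot\omega,\qquad \sigma(\omega)=(a\cdot\omega)\,q(\omega)+(b\cdot\omega)\,\overline{q(\omega)}.
\]
A wave which travels in the direction $\omega$ leaves behind a non-oscillating field proportional to $q(\omega)$, and $\sigma(\omega)$ measures the effect of this field on the next wave. Our hypothesis is
\begin{equation}\label{H}
\sigma(\omega)\in(0,\infty)\quad\mbox{for some }\omega\in\R^n.
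\end{equation}
It holds for $Q=\bar u\,b\cdot\nabla u$ with any $b\neq0$. When $n\geq3$ it holds on an open and dense set of coefficients $(a,b,c,d)$, and when $n=2$ on a set with nonempty interior; see Section \ref{s2}. The papers \cite{B1}, \cite{B2}, \cite{BT} use the operator $i\p_t-\D$. Complex conjugation passes from one convention to the other and preserves \eqref{H}.

We say that a Schwartz datum \emph{blows up at time $T$} if it generates a solution $u\in C^\infty([0,T);\cS(\R^n))$ of \eqref{E} such that, for some ball $K$,
\[
\lim_{t\uparrow T}\int_K|u(t,x)|\,dx=\infty .
\]
This is our main result.

\begin{theorem}\label{T}
Let $n\geq2$ and assume \eqref{H}. Then there are Schwartz data which blow up in finite time. More precisely:

a) For all $s\geq0$, $0\leq\gamma<\frac12$ and $T_0>0$, the Schwartz data which blow up before time $T_0$ are dense in $\langle x\rangle^{-\gamma}H^s$.

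b) If $s<s_c+1$, there are Schwartz data of arbitrarily small $\mathcal DH^s$ norm which blow up in an arbitrarily short time.

c) If $s>s_c+1$, there is $c_s>0$ such that, for every large $M$, some Schwartz datum of norm at most $M$ in $\mathcal DH^s$ blows up before time $e^{-c_sM}$.
\end{theorem}

The data in b) are small even in the norm $\|f\|_{H^s}+\|xf\|_{H^{s-1}}$, which carries more decay than is asked in \cite{B1}. Hence the angular derivative cannot be dropped from the theorem proved there.

After a rotation we may assume that \eqref{H} holds for $\omega=e_1$. We write $x=(x_1,x')$, $q=q(e_1)$ and $\sigma=\sigma(e_1)$. Let $\Sigma^m$ be the space with norm $\|f\|^2_{\Sigma^m}=\sum_{|\a|+|\beta|\leq m}\|x^\beta\p^\a f\|^2_{L^2}$. Let $\mathcal A$ be the span of the functions $f(x_1)(x')^\a e^{-|x'|^2}$ with $f\in C_c^\infty(\R)$; it is dense in $\cS(\R^n)$. Theorem \ref{T} is a consequence of the following statement.

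\begin{theorem}\label{T2}
Let $u_0\in\mathcal A$ vanish for $|x_1|\geq R$, and let $m,N\geq1$. There is $c_0>0$ such that for all large $G$ and all $1\leq L\leq G^N$ there is a Schwartz datum $u_0+U^\flat+r$ which blows up at a time $T\leq e^{-c_0G}$. Here $\|r\|_{\Sigma^m}\leq e^{-c_0G}$, and $U^\flat$ is supported in $R\leq x_1\leq R+5L$ and satisfies
\begin{equation}\label{flat}
|\p_1^j\p_{x'}^\a U^\flat|\leq C_{j,\a}\,G\,L^{-1-j}e^{-|x'|}.
\end{equation}
\end{theorem}

Let us outline the proof. The function $U^\flat$ is an amplifier of gain about $G$. We send through it a wave $Ae^{i(\l x_1-\l^2t)}$ whose initial size is a large negative power of $\l$. The wave comes out large and creates a field $qw$. In the fast time $\tau=2\l t$, and past the amplifier, the leading order equations are
\[
(\p_\tau+\p_1)A=\tfrac12\sigma wA,\qquad \p_\tau w=\tfrac12|A|^2 .
\]
This is Liouville's equation for $\log|A|^2$, and it has explicit solutions for which $\int w\,dx_1$ becomes infinite. The approximation fails at that moment, so we stop just before it. By then $qw$ is a new amplifier, shorter than the first one and of much larger gain. A much faster and much smaller wave crosses it before the old wave has time to change, and the process repeats. The total time is finite, and the incoming waves add up to a Schwartz function.

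The difficulty is to find an exact solution next to this approximate one. The weights of Doi \cite{Doi} give a stability constant which is doubly exponential in the gain, while the accuracy of our approximation can only beat a single exponential. We obtain a single exponential by removing the $x_1$ derivative with an exact gauge and by making all profiles holomorphic in $x'$. The radius of analyticity has to shrink along the iteration, so this estimate does not carry a late error all the way back to $t=0$. It does carry it so far back that the doubly exponential estimate can finish the job.

Several ingredients are borrowed. Singularities made of infinitely many layers, each amplified by the previous one, were built for fluids by C\'ordoba and Mart\'inez-Zoroa, see \cite{CM}, and \cite{Dai}, \cite{Zh} for recent versions without forcing. The creation of a mean field by an oscillation is the rectification of nonlinear geometric optics \cite{JMR}. The gauge is that of Hayashi and Ozawa \cite{HO}, the elimination of $\nabla\bar u$ follows Chihara \cite{Chi}, and solving backwards from an approximate singular solution is in the spirit of Merle \cite{Me}.

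We end with what is left open. We say nothing about nonlinearities which fail \eqref{H}, such as $u\,\p_1u$, or about those with two derivatives. When $n=2$ we do not cover a dense set of coefficients. The endpoint $s=s_c+1$ is not decided. Finally, our data are not small in the Schwartz topology, and it would be interesting to know whether they can be when $n=2$.

\section{Proof of Main Theorem}\label{s2}

In this section we take Theorem \ref{T2} for granted and derive Theorem \ref{T}. We always choose $m$ large compared to $s$.

a) Let $u_0\in\mathcal A$ and $L=G^N$ with $N(\frac12-\gamma)>1$. By \eqref{flat},
\[
\|\langle x\rangle^\gamma U^\flat\|_{H^s}\leq CGL^{\gamma-\frac12}\to0\qquad\mbox{as }G\to\infty .
\]

b) By Cauchy--Schwarz, the supremum in the definition of $\mathcal DH^s$ is at most $C\|\langle x/\l\rangle f_\l\|_{L^2}$. Therefore
\begin{equation}\label{DH}
\|f\|_{\mathcal DH^s}\leq C\big(\|f\|_{H^s}+\|xf\|_{H^{s-1}}\big).
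\end{equation}
We may assume that $s$ is close to $\frac n2$, so that $s>0$ and $s-1>-\frac{n-1}2$. Take $u_0=0$, $R=0$, $L=G^N$, and rescale the solution with $\ell=L^{1/2}$. This shortens the blow-up time. The function $f=\ell U^\flat(\ell x)$ has size $G/\ell$ and is a bump on the scale $\ell$ in $x_1$ and $1/\ell$ in $x'$. The function $xf$ is a bump on the same scales, of size $G$. Hence the right side of \eqref{DH} is at most $CG\ell^{s-\frac n2}$, which tends to $0$ if $N$ is large. The rescaled remainder contributes $O(\ell^Ce^{-c_0G})$.

c) Take $u_0=0$ and $L=1$. The datum has norm at most $CG$ and blows up by the time $e^{-c_0G}$. \qed

\vspace{.1in}

We also justify our claims about \eqref{H}. If $n\geq3$, there is $\omega_0\neq0$ with $q(\omega_0)=0$. For an open and dense set of coefficients, $q:\R^n\to\C$ is onto and $\omega_0$ can be chosen with $|a\cdot\omega_0|\neq|b\cdot\omega_0|$. Then $\sigma(\omega_0)=0$ and the differential of $\sigma$ at $\omega_0$ is onto, so $\sigma$ takes small positive values. If $n=2$, the choice $a=ie_2$, $b=e_1$, $c=0$ gives $\sigma=\omega_1^2+i\omega_1\omega_2$. This crosses the positive axis transversally, so \eqref{H} holds for all nearby coefficients.

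\section{Definition of the spaces and of the parameters}\label{s3}

We complexify the transversal variable: $z=(x_1,z')$, $z'=x'+iy$, and $\T_\rho=\{|y|<\rho\}$. A function on $\T_\rho$ is called holomorphic if it is smooth and holomorphic in $z'$. The operators $\p^\a$, $\nabla=(\p_1,\nabla')$ and $\D$ act in $x$. We put $f^*(z)=\overline{f(\bar z)}$, and on $\T_\rho$ we read $\bar u$ as $u^*$ in $B$, $\tB$ and $Q$. We write
\[
\cN(u)=iu_t+\D u-Q(u),\qquad \G[u](z)=-\frac12\int_{x_1}^\infty B_1(u)\,dx_1 .
\]
Note that $B_1(qw)=\sigma w$ whenever $w^*=w$.

Fix a large integer $m_0=m_0(n)\geq 2n+4$. Our norms are
\[
\|f\|_{m,\rho}^2=\sum_{|\a|+|\beta|\leq m}\int_{\T_\rho}|z^\beta\p^\a f|^2\,dx\,dy,\qquad
\tn{f}_\rho=\sup_{|y|\leq\rho}\|f(\cdot+iy)\|_{\Sigma^{m_0}},
\]
with the convention $\|f\|_{m,0}=\|f\|_{\Sigma^m}$. For $0\leq\rho\leq1$ we have
\begin{equation}\label{int}
\|f\|_{m,\rho}^2\leq C_m\|f\|_{0,\rho}\|f\|_{2m,\rho}.
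\end{equation}
If $0<\rho\leq1$ and $f$ is holomorphic, the mean value and Sobolev inequalities give
\begin{equation}\label{sob}
\|f\|_{m,0}\leq C_m\rho^{-C}\|f\|_{m,\rho},\qquad \tn{f}_\rho\leq C\rho^{-C}\|f\|_{m_0+n,\rho}.
\end{equation}

Let $p_*$ be a large integer, and let $k_0$ be the largest integer with $4^{k_0}\leq G/p_*^5$. The construction has stages $k\geq k_0$. Let $p_k\to\infty$ be integers with $p_k=p_*$ for $k\leq k_0$ and $p_k\leq p_{k+1}\leq p_k+1$. The frequencies and the gains are defined, for $k\geq k_0-2$, by
\[
\l_{k_0}=e^{G/p_*},\qquad \l_{k+1}=\l_k^{p_k^2},\qquad G_k=p_k\log\l_{k+1}.
\]
Thus $G_{k_0-1}=G$. The lengths, positions and times are
\[
L_k=2^{k_0-1-k}L,\qquad X_{k_0-1}=R,\qquad X_{k+1}=X_k+5L_k,
\]
\[
t_{k_0}=0,\qquad t_{k+1}-t_k=\l_{k-1}/\l_k,\qquad I_k=[t_k,t_{k+1}],\qquad T=\lim t_k\leq\l_{k_0}^{-1/2}.
\]
The radii of analyticity and the widths are $\delta_k=k^{-6}$ and $\beta_k=1+1/k$. We will have $p_k\leq k$, and then
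\begin{equation}\label{growth}
\log\l_k\geq4^k,\qquad \log G_k\leq Ck\log k .
\end{equation}

Constants $C$ depend only on $n,Q,u_0,N$ and on any indicated subscripts. At stage $k$, the notation $F\les F'$ means $F\leq C'(\log\l_k)^{C'}F'$, where $C'$ may also depend on $p_{k+1}$ and on the number of derivatives involved, but not on $k$. For instance $k$, $G_k$, $L_k$ and $1/L_k$ are all $\les1$. For a given value of $p_{k+1}$, any finite number of these implied factors are smaller than $\l_{k-1}^{1/100}$ once $k$ is large. We first fix $p_*$. Then we take $G$ so large, and let $p_k$ increase so slowly, that \emph{$k$ is always as large as we need in terms of $p_{k+1}$}.

The transversal profile at stage $k$ is
\[
\chi=e^{-\Pi},\qquad \Pi(z')=\Big(\frac{4\,z'\cdot z'}{(\beta_k+\beta_{k-1})^2}\Big)^{k^4}.
\]
We have $\chi^*=\chi$. Since $\beta_{k-1}-\beta_k\geq k^{-2}$ and $k^4\delta_k=k^{-2}$, it follows from \eqref{growth} that on $\T_{\delta_k}$
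\begin{equation}\label{chi}
\begin{aligned}
&|\Pi|\leq G_k^{-3}&&\mbox{if }|x'|\leq\beta_k,\\
&|\mathrm{Im}\,\Pi|\leq k^{-1}\mathrm{Re}\,\Pi&&\mbox{if }|x'|\geq1,\\
&\mathrm{Re}\,\Pi\geq G_k^2+|x'|^2&&\mbox{if }|x'|\geq\beta_{k-1}.
\end{aligned}
\end{equation}
In particular $|\chi|^4\leq1+G_k^{-2}$. Moreover $|\p^\a\Pi|\les1+|\Pi|$, and any power of $1+|\Pi|$ is absorbed by any positive power of $|\chi|$.

\section{The approximate solution}\label{s4}

The following definition describes the state at the beginning of stage $k$. The constant $C_0$ is large and is fixed before $p_*$.

\begin{definition}
A holomorphic function $U$ on $\T_{\delta_{k-1}}$ is a $k$-amplifier if, with $\G=\G[U]$:

\emph{(U1)} $U$ is supported in $-\frac12\l_{k-1}\leq x_1\leq X_k$, $|U|\leq(\log\l_k)^3e^{-|x'|}$, and $|\p_1^jU|\les\l_{k-1}^je^{-|x'|}$ for all $j$.

\emph{(U2)} $\int|U|\,dx_1\leq C_0G_{k-1}$ and $|\G-\G^*|\leq C_0-\l_{k-1}^{-1/4}$.

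\emph{(U3)} For $|x'|\leq\beta_{k-1}$ we have $\mathrm{Re}\,\G\leq1$ and $|\mathrm{Im}\,\G|\leq\frac1{10}$ if $x_1\geq X_{k-1}$, and $\mathrm{Re}\,\G\leq-G_{k-1}$ if $x_1\leq X_{k-1}$.
\end{definition}

To start, fix $0\leq\varphi_0\in C_c^\infty((0,5))$ with integral $1$. Fix also a real function in $C_c^\infty(\R^{n-1})$ which equals $1$ for $|x'|\leq3$, and let $\chi_0$ be its convolution with the normalized Gaussian proportional to $e^{-k_0^2|x'|^2}$. Then $\chi_0$ is entire. On $\T_{\delta_{k_0-1}}$ we have $|\p^\a\chi_0|\leq C_\a e^{-|x'|}$, and $|\chi_0-1|\leq Ce^{-k_0^2/2}=o(1/G)$ for $|x'|\leq2$. We set
\[
U^\flat=\frac{4Gq}{\sigma L}\,\varphi_0\Big(\frac{x_1-R}L\Big)\chi_0(z'),\qquad U_{k_0}=u_0+U^\flat .
\]
Then \eqref{flat} holds. Since $\G[U^\flat]=-2G\chi_0\int_{(x_1-R)/L}^\infty\varphi_0$, the function $U_{k_0}$ is a $k_0$-amplifier. The inductive step is the next result.

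\begin{proposition}\label{P1}
Let $U_k$ be a $k$-amplifier, and write $\l=\l_k$, $\mu=\l_{k-1}$, $p=p_k$. There are functions $U_k^\sharp$, defined for $t\in I_k$, and $v_k$, defined for $t\in I_{k-1}\cup I_k$, which are holomorphic on $\T_{\delta_k}$, are supported in $-\frac12\l\leq x_1\leq X_{k+1}$, and have the following properties.

a) $|\p^\a(U_k^\sharp(t_k)-U_k)|\leq\l^{-p^3}e^{-|x'|}$ for $|\a|\leq p$.

b) On $I_{k-1}$ the function $v_k$ is supported in $x_1<-\mu$, and
\[
|\p_t^l\p^\a v_k|\les\l^{2l+|\a|-p_{k-1}}e^{-|x'|}.
\]

c) On $I_k$ the function $u=U_k^\sharp+v_k$ satisfies
\[
|\p^\a u|\les\l^{|\a|}e^{-|x'|},\qquad \int|u|\,dx_1\leq C_0G_k,\qquad |\G[u]-\G[u]^*|\leq C_0 .
\]

d) Both $\cN(v_k)$ on $I_{k-1}$ and $\cN(U^\sharp_k+v_k)$ on $I_k$ are bounded by $\l_{k+1}^{-p^2}e^{-|x'|}$.

e) $U_{k+1}=(U_k^\sharp+v_k)(t_{k+1})$ is a $(k+1)$-amplifier.
\end{proposition}

The proof takes the rest of the section. In it we write $L$ for $L_k$, and
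\[
\nu=\l^{1/10},\quad \eta=\mu^{-1/2},\quad g=1/G_k,\quad \theta=\l x_1-\l^2t,\quad \tau=2\l(t-t_{k+1}).
\]
The interval $I_k$ is $-2\mu\leq\tau\leq0$, and $I_{k-1}\cup I_k$ is $-S\leq\tau\leq0$ with $S\leq\l\mu^{-2/3}$.

\subsection{The background}
Let $U$ be the convolution of $U_k$ in $x_1$ with $\nu\varrho(\nu x_1)$, where $\varrho\in C_c^\infty((-1,0))$ is real, has integral $1$, and has a large number of vanishing moments, depending on $p$. By (U1), Taylor's formula and Cauchy's estimates, $U-U_k$ satisfies the bound in a). So $U$ inherits (U2) and (U3) up to errors $O(\l^{-1})$. It is supported in $-\frac23\mu\leq x_1\leq X_k$, and on $\T_{\delta_k}$
\begin{equation}\label{Ub}
|\p^\a U|\les\nu^{|\a|}e^{-|x'|},\qquad \int|\p_{x'}^\a U|\,dx_1\les1 .
\end{equation}
These bounds use only the undifferentiated estimates in (U1) and (U2). The derivative bounds in (U1) are not used again. This is why the implied constants do not deteriorate from stage to stage.

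We let $U^\sharp=U_k^\sharp$ be a Picard iterate of high order, depending on $p$:
\[
U^{(0)}=U,\qquad U^{(l+1)}(t)=U+i\int_{t_k}^t\big(\D U^{(l)}-Q(U^{(l)})\big)\,dt' .
\]
By induction $|\p^\a(U^{(l)}-U^{(l-1)})|\les(\mu\nu^2/\l)^l\nu^{|\a|}e^{-|x'|}$ on $I_k$. Hence $\cN(U^\sharp)$ obeys half of the bound in d). Also $U^\sharp$ is supported in $-\frac23\mu\leq x_1\leq X_k$, and
\begin{equation}\label{Us}
|\p^\a(U^\sharp-U)|\les\frac{\mu\nu^2}\l\,\nu^{|\a|}e^{-|x'|},\qquad |\p_t^l\p^\a U^\sharp|\les\nu^{2l+|\a|}e^{-|x'|}.
\end{equation}

\subsection{The leading terms}
Let $E=e^{\G[U]}$ and $\Phi=E\chi$. Then $\p_1E=\frac12B_1(U)E$, and $E=1$ for $x_1\geq X_k$. For $|x'|\leq\beta_{k-1}$ we use (U3). Elsewhere we have $|E|\leq e^{CG_{k-1}}$ and $|\chi|\leq e^{-G_k^2}$. This gives
\begin{equation}\label{Phi}
|\Phi|\leq3,\qquad\mbox{and}\qquad|\Phi|\leq3\l^{-p_{k-1}}\ \mbox{ if }x_1\leq X_{k-1}\mbox{ or }|x'|\geq\beta_{k-1}.
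\end{equation}

Fix a real $\varphi\in C_c^\infty((\frac12,5))$ such that $\psi(\xi)=\int_\xi^\infty\varphi^2$ satisfies $\psi(\xi)\leq1/\xi$ for $\xi>0$, with equality on $[1,3]$. For this it is enough to have $0\leq\varphi\leq1/\xi$ on $(0,1]$, $\varphi=1/\xi$ on $[1,3]$, $\varphi\geq1/\xi$ on $[3,4]$, $\psi(3)=\frac13$ and $\psi(4)\leq\frac15$. With $\xi=g+(x_1-X_k-\tau)/L$ we define
\[
H=\frac{\psi(\xi)\chi^4}L,\qquad F=\int_{X_k}^{x_1}EE^*\,dx_1,\qquad D=1-FH,
\]
\begin{equation}\label{Aw}
A=\frac{2}{\sqrt\sigma}\,\frac{E\varphi(\xi)\chi^2}{LD},\qquad w=\frac2\sigma\,\frac{\vartheta(x_1)EE^*H}{D}.
\end{equation}
Here $\vartheta$ is a smooth cutoff which equals $1$ for $x_1\geq-S$ and $0$ for $x_1\leq-S-1$; note that $A=0$ for $x_1\leq-S$. We have $w^*=w$, $(\p_\tau+\p_1)D=-EE^*H$ and $\p_\tau(H/D)=\varphi^2\chi^4/(LD)^2$. Therefore
\begin{equation}\label{GO}
(\p_\tau+\p_1)A=\tfrac12B_1(U+qw)A,\qquad \p_\tau w=\tfrac12AA^* .
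\end{equation}
Both functions are supported in $K=\{-S-1\leq x_1\leq X_k+5L+\tau\}$, and for each $\tau$ the function $A$ is supported in an $x_1$ interval of length $5L$.

\begin{lemma}\label{LD}
Let $\ell(\tau)=\min(|\tau|,L)+gL$. On $K$ we have $|D|\geq\ell/(10L)$, and $|D|\geq\frac12$ if $x_1\leq X_k$. Consequently
\begin{equation}\label{Ab}
|A|\leq\frac{C|\Phi\chi|}{\ell},\qquad |w|\leq\frac{C|\Phi\Phi^*\chi^2|}{\ell},
\end{equation}
and $\ell$ can be replaced by $L$ when $x_1\leq X_k$. Here $C$ does not depend on $C_0$.
\end{lemma}

\begin{proof}
If $x_1\geq X_k$ then $F=x_1-X_k$. Where $H\neq0$ we have $F+|\tau|+gL\leq5L$ and
\[
|FH|\leq(1+g^2)\frac{F}{F+|\tau|+gL}\leq 1-\frac{|\tau|+gL}{10L}.
\]
Now let $x_1\leq X_k$. If $|x'|\geq\beta_{k-1}$ then $FH=O(\l^{-1})$ by \eqref{Phi}. Otherwise the part of the integral $F$ over $x_1\leq X_{k-1}$ contributes $O(\l^{-1})$ to $FH$. On $[X_{k-1},X_k]$, which has length $10L$, (U3) gives $|EE^*|\leq8$ and $|\arg EE^*|\leq\frac14$. Since $\psi\leq2$, we get
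\[
D=1+\zeta\chi^4+O(\l^{-1}),\qquad |\zeta|\leq160,\quad |\arg\zeta|\leq\tfrac14 .
\]
If $\mathrm{Re}\,\Pi\leq10$ then $\arg\chi^4$ is small by \eqref{chi}, so $\mathrm{Re}(\zeta\chi^4)\geq0$. If $\mathrm{Re}\,\Pi\geq10$ then $|\zeta\chi^4|\leq160e^{-40}$.
\end{proof}

\subsection{The correctors}
Let $\Lambda(\tau)=1$ for $\tau\leq-2\mu$ and $\Lambda(\tau)=\nu$ for $\tau>-2\mu$. Then
\begin{equation}\label{small}
\langle\tau\rangle\Lambda^2\leq\eta\l\qquad\mbox{on }[-S,0].
\end{equation}
For $\tau\leq-2\mu$ the set $K$ lies in $x_1<-\mu$, away from the support of $U$. Let $\Omega_j$ be $|\Phi|$, $|\Phi\Phi^*|^{1/2}$ or $|\Phi^*|$, according as $j>0$, $j=0$ or $j<0$. We denote by $\cS_j^r$ the class of holomorphic functions on $[-S,0]\times\T_{\delta_k}$, supported in $K$, such that
\[
|\p^\a_{\tau,x}V|\les\eta^r\Lambda^{|\a|}\Omega_j|\chi|^\gamma\qquad\mbox{for all }\a\mbox{ and all }\gamma<1,
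\]
the implied constants being allowed to depend on $\gamma$. By \eqref{Ub}, \eqref{Phi} and Lemma \ref{LD} we have $A\in\cS_1^0$ and $w\in\cS_0^0$.

If $\tau\leq-15L$, then $x_1\leq X_{k-1}$ on $K$. So \eqref{Phi} gives, on $K$,
\begin{equation}\label{Om}
\Omega_j\leq3,\qquad \Omega_j\leq3\l^{-p_{k-1}}\ \mbox{ if }\tau\leq-15L,\qquad \int\Omega_j1_K\,dx_1\leq CL.
\end{equation}
In particular $\Omega_j\les\langle\tau\rangle^{-1}$ on $K$, and therefore
\begin{equation}\label{prod}
(\cS_j^r)^*=\cS_{-j}^r,\qquad \cS_j^r\cdot\cS_{j'}^{r'}\subset\langle\tau\rangle^{-1}\cS_{j+j'}^{r+r'} .
\end{equation}
Here a factor in front of a class multiplies the bounds which define it.

We look for $v$ in the form
\begin{equation}\label{v}
v=Ae^{i\theta}+qw+\sum_jv^je^{ij\theta},\qquad v^j\in\cS_j^1,
\end{equation}
with finitely many terms. Write $\cN(U^\sharp+v)-\cN(U^\sharp)=\sum R_je^{ij\theta}$. For $\tau\leq-2\mu$ the products of $U^\sharp$ and $v$ are understood to be zero, so that the left side is $\cN(v)$. We say that $v$ has \emph{order $r$} if
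\[
R_j\in\l\langle\tau\rangle^{-1}\cS_j^r\quad(j=0,1),\qquad R_j\in\l^{3/2}\cS_j^r\quad(j\neq0,1).
\]

\begin{lemma}\label{LW}
For each $r\geq1$ there is a function of the form \eqref{v} which has order $r$, with implied constants depending on $r$.
\end{lemma}

\begin{proof}
We use the identity
\[
(i\p_t+\D)(Ve^{ij\theta})=e^{ij\theta}\big((j-j^2)\l^2+2i\l(\p_\tau+j\p_1)+\D\big)V .
\]
Suppose that $v$ has order $r\geq1$. We add to it $V=\sum V_je^{ij\theta}$. For $j\neq0,1$ we take
\[
V_j=\frac{R_j}{(j^2-j)\l^2}\in\l^{-1/2}\cS_j^r\subset\cS_j^{r+1}.
\]
For $V_0$ and $V_1$ we solve the linearization of \eqref{GO}, with zero data at $\tau=-S$:
\begin{equation}\label{lin}
\begin{aligned}
(\p_\tau+\p_1)V_1&=\tfrac12B_1(U+qw)V_1+\tfrac12B_1(V_0)A+\tfrac{i}{2\l}R_1,\\
\p_\tau V_0&=\tfrac q2(A^*V_1+AV_1^*)+\tfrac i{2\l}R_0 .
\end{aligned}
\end{equation}
Together with its conjugate, this is a linear transport system with the holomorphic parameter $z'$. Its solution is holomorphic and supported in $K$.

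We claim that $V_j\in\cS_j^r$ for $j=0,1$. The substitution $V_1=\Phi W$ removes $B_1(U)$ from the first equation. Let $M(\tau)$ be the supremum of $|W|+|V_0|/\Omega_0$ over $x_1$ and over the two points $z'$, $\bar z'$. Integrating along the characteristics and using \eqref{Ab}, we find
\[
M(\tau)\leq\int_{-S}^\tau\Big(\frac{C\sup\Omega_0}{\ell}\,M+M_R\Big)d\tau',\qquad M_R\les\frac{\eta^r|\chi|^\gamma}{\langle\tau'\rangle},
\]
where $\sup\Omega_0$ is taken over the section of $K$. By \eqref{Om}, the integral of $\sup\Omega_0/\ell$ is at most $C\log G_k$. Gronwall's inequality thus costs a factor $G_k^C\les1$, and $M\les\eta^r|\chi|^\gamma$.

The $x$ derivatives of $(W,V_0)$ solve the same system with additional sources. These are products of lower order derivatives with derivatives of $w$, $A/\Phi$, $A^*\Phi$ and their conjugates. Each such product has a spare factor $\Omega_0\les\langle\tau\rangle^{-1}$. Since $\Lambda$ is nondecreasing, the bounds follow by induction on the order. The $\tau$ derivatives are then read from the equations. This proves the claim.

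The choice of $V$ cancels the old $R_j$. The terms which remain are of four kinds.

- Terms in a harmonic $j\neq0,1$. They belong to $\l\nu\,\cS_j^r\subset\l^{3/2}\cS_j^{r+1}$.

- Terms in the harmonics $0,1$ in which no derivative falls on an exponential. They belong to $\Lambda^2\cS^r_j$, and \eqref{small} applies.

- Constant multiples of $\l B_1(U^\sharp-U)V_1$ and $\l\tB_1(U^\sharp)V_{-1}^*$, in the harmonic $1$. By \eqref{Us} they belong to $\l^{1/2}\cS_1^r$. They are supported in $|\tau|\leq2\mu$, so they belong to $\l\langle\tau\rangle^{-1}\cS_1^{r+1}$.

- Terms in the harmonics $0,1$ which are $\l$ times the product of a coefficient of $V$ and a coefficient of $v+V$, possibly conjugated, and which do not appear in \eqref{lin}. Either the first factor is in $\cS^{r+1}$ or the second is in $\cS^1$, and \eqref{prod} applies.

Hence $v+V$ has order $r+1$. To start the induction take $v=Ae^{i\theta}+qw$. By \eqref{GO} it leaves only terms of the first three kinds, with $r=0$. So it has order $1$.
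\end{proof}

We let $v_k$ be given by Lemma \ref{LW}, with $r$ large in terms of $p$. This proves d). Part b) follows from \eqref{Om}, and the pointwise bounds in c) follow from \eqref{Us} and \eqref{v}.

\subsection{The new amplifier}
Let $u=U^\sharp+v_k$ on $I_k$. By \eqref{Us}, \eqref{Om} and \eqref{v},
\begin{equation}\label{dec}
u=U+qw+Ae^{i\theta}+u',\qquad e^{|x'|}|u'|+\int|u'|\,dx_1\les\eta .
\end{equation}
An integration by parts gives $|\G[Ae^{i\theta}]|\les\nu/\l$. Hence
\begin{equation}\label{newG}
\Big|\G[u]-\G[U]+\frac\sigma2\int_{x_1}^\infty w\,dx_1\Big|\les\eta .
\end{equation}
Since $\sigma$ is real and $w^*=w$, the integral does not contribute to $\G[u]-\G[u]^*$. By \eqref{Ab} and \eqref{Om} we have $\int(|A|+|qw|)\,dx_1\leq C_1G_k$, with $C_1$ independent of $C_0$. We take $C_0\geq2C_1+2$. As $G_k\geq p^2G_{k-1}$, we obtain (U2) for $k+1$ at every time in $I_k$, and with it c). Property (U1) follows from c), \eqref{dec} and $G_k/L\leq(\log\l_{k+1})^2$.

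It remains to check (U3). Let $\tau=0$ and $|x'|\leq\beta_k$, so that $\chi^4=1+O(g^3)$. For $x_1\geq X_k$ we have $\G[U]=0$ and, where $\psi\neq0$,
\[
\frac\sigma2w=\Big(\frac{L}{\psi\chi^4}-F\Big)^{-1}=\big(1+O(g^2)\big)\Big(\frac L\psi-F\Big)^{-1}.
\]
Here we used $0\leq F\leq5L$ and $L/\psi-F\geq gL$. The last inequality is an equality on an interval of length $2L$. So $\frac\sigma2\int_{x_1}^\infty w$ is a nonnegative number up to $O(g)$, and this number is at least $2G_k$ at $x_1=X_k$. For $x_1\leq X_k$ the remaining contributions of $U$ and $w$ to \eqref{newG} are at most $CG_{k-1}\leq G_k/2$. This gives (U3) for $k+1$ and ends the proof of Proposition \ref{P1}. \qed

\section{The linear estimates}\label{s5}

We apply Proposition \ref{P1} for all $k\geq k_0$ and define
\[
\tu_k=U_k^\sharp+v_k+v_{k+1}\qquad\mbox{on }I_k\times\T_{\delta_{k+1}}.
\]
The last term is the next wave, still on its way. Its support is disjoint from those of the other two, so $|\cN(\tu_k)|\leq2\l_{k+1}^{-p_k^2}e^{-|x'|}$.

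To have existence in holomorphic classes at no cost, we solve backwards in time the regularized equation
\begin{equation}\label{Ee}
iu_t+\D_\e u=Q(u),\qquad \D_\e=(1+i\e)\D,\quad 0<\e\leq1 .
\end{equation}
Only finitely many stages are considered at once. We take $\e$ so small that for all of them
\begin{equation}\label{res}
|i\p_t\tu_k+\D_\e\tu_k-Q(\tu_k)|\leq3\l_{k+1}^{-p_k^2}e^{-|x'|}.
\end{equation}
No constant below depends on $\e$.

In this section we fix a stage $j$ and use the notation of Section \ref{s4} for it. The radius $\rho(t)$ is either identically zero, or satisfies $0<\rho\leq\delta_{j+1}$ and $\rho'=\l_j^{1/4}$. All functions are holomorphic on $\T_{\rho(t)}$, or just smooth on $\R^n$ if $\rho=0$, and solutions have finite norms of all orders. We assume that $u$ solves \eqref{Ee} on $[t',t_{j+1}]\subset I_j$, and that
\begin{equation}\label{close}
\tn{u(t)-\tu_j(t)}_{\rho(t)}\leq\l_j^{-1}.
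\end{equation}
The size of the coefficients is measured by
\[
\kappa(t)=\l^{2/3}+\l\Big(\frac L{\ell^2}+\frac{G_{j-1}}L\Big)1_{\tau\geq-15L}.
\]
Since $|I_j|=\mu/\l$ and $dt=d\tau/(2\l)$, we have
\begin{equation}\label{kap}
\int_{I_j}\kappa\,dt\leq CG_j .
\end{equation}

\begin{lemma}\label{LC}
Let $\G=\G[u]$, $u_1=u-v_j$, $u_2=v_j$, $\Lambda_1=\l^{1/2}$ and $\Lambda_2=\l$. Then
\[
|u_1|+|u_2|\les1,\qquad|\G|\leq CG_j,\qquad|\G-\G^*|\leq C,\qquad|\nabla\G|\les\nu,
\]
\[
|\nabla^2\G|+|\p_t\G|+\sum_{l=1,2}\Big(\Lambda_l|u_l|+|\nabla u_l|+\frac{|\nabla^2u_l|+|\p_tu_l|}{\Lambda_l}\Big)\leq C\kappa .
\]
Moreover $|\nabla\tu_j|\leq C\kappa$.
\end{lemma}

\begin{proof}
We have $u_1=U_j^\sharp+v_{j+1}+(u-\tu_j)$. By \eqref{Us}, Proposition \ref{P1} b) and \eqref{close}, $|u_1|\les1$, while $\nabla u_1$, $\nabla^2u_1$ and $\p_tu_1$ are $\les\nu^2$. For the time derivative of $u-\tu_j$ we use \eqref{Ee} and \eqref{res}. The bounds for $u_2$ follow from \eqref{Ab}, \eqref{Om} and \eqref{v}, because $1/\ell\leq2L/\ell^2$. The same arguments bound $\nabla\tu_j$.

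The bounds for $\G$ and $\G-\G^*$ come from Proposition \ref{P1} b), c) and \eqref{close}. By \eqref{Ub}, \eqref{Us} and \eqref{Om} we have $\int|\p_{x'}^\a u|\,dx_1\les\nu^{|\a|}$ for $|\a|\leq2$. Together with $\p_1\G=\frac12B_1(u)$, this bounds $\nabla\G$ and $\nabla^2\G$. For $\p_t\G$ we use the equation:
\[
\int_{x_1}^\infty u_t\,dx_1=(i-\e)\Big(-\p_1u+\int_{x_1}^\infty\D_{x'}u\,dx_1\Big)-i\int_{x_1}^\infty Q(u)\,dx_1 .
\]
Only the last integral is new. In it, all terms are $\les\nu^2+\l\eta1_{\tau\geq-15L}$, except those in which the derivative falls on the exponential in $Ae^{i\theta}$ or in its conjugate. These are negligible for $\tau\leq-15L$. For $\tau\geq-15L$ we use \eqref{dec} and \eqref{Ab}. Recalling that $A$ is supported in an interval of length $5L$, and that $|A|\leq C/L$ on the support of $U$, we get the bound $C\l(L/\ell^2+G_{j-1}/L)$.
\end{proof}

We now consider vector valued solutions of
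\begin{equation}\label{LE}
ie_t+\D_\e e=B(u)\cdot\nabla e+\tB(u)\cdot\nabla e^*+Ve+\tilde Ve^*+\mathcal F,
\end{equation}
where $V,\tilde V$ are matrices with $|V|+|\tilde V|\leq K_0\kappa$ and $K_0\geq1$.

\begin{proposition}\label{P2}
Under the assumption \eqref{close}, we have
\[
\|e(t')\|_{0,\rho(t')}\leq\mathcal C\Big(\|e(t_{j+1})\|_{0,\rho(t_{j+1})}+\int_{t'}^{t_{j+1}}\|\mathcal F\|_{0,\rho(t)}\,dt\Big),
\]
with $\mathcal C=\exp(CK_0G_j)$ if $\rho>0$, and $\mathcal C=\exp\big(K_0\exp(\l_j^{1/50})\big)$ if $\rho=0$.
\end{proposition}

\begin{proof}
{\bf Case 1: $\rho>0$.} Put $e=\exp(\G)f$. Since $2\p_1\G=B_1(u)$, we get
\[
if_t+\D_\e f=\mathcal R:=Z\cdot\nabla'f-2i\e\nabla\G\cdot\nabla f+Y\cdot\nabla f^*+V_1f+V_2f^*+\exp(-\G)\mathcal F .
\]
Here $Z=B'(u)-2\nabla'\G$, where $B=(B_1,B')$, and $Y=\exp(\G^*-\G)\tB(u)$. By Lemma \ref{LC} we have $|V_1|+|V_2|\leq CK_0\kappa$, $|\nabla Z|\leq C\kappa$ and $|Z|\leq\l^{1/4}$. The bound on $\G-\G^*$ is essential here.

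Next we remove $\nabla f^*$. Split $Y=Y_1+Y_2$ according to $u=u_1+u_2$. By Lemma \ref{LC}, $|Y_l|\les1$ and
\begin{equation}\label{Y}
\Lambda_l|Y_l|+|\nabla Y_l|+\Lambda_l^{-1}\big(|\D Y_l|+|\p_tY_l|\big)\leq C\kappa .
\end{equation}
We define
\[
h=f+Pf^*,\qquad P=\frac12\sum_{l=1,2}Y_l\cdot\nabla(\Lambda_l^2-\D)^{-1}.
\]
The operator $P$ acts on each slice $y=\mathrm{const}$ and preserves holomorphic functions. Its norm on $L^2$ is $\les\l^{-1/2}$, so $h$ and $f$ have comparable norms. We have
\[
(i\p_t+\D_\e)f^*=2\D f^*-\mathcal R^*,\qquad 2P\D=-Y\cdot\nabla+\sum_l\Lambda_l^2Y_l\cdot\nabla(\Lambda_l^2-\D)^{-1}.
\]
Hence $Y\cdot\nabla f^*$ cancels in the equation for $h$. By \eqref{Y}, the last sum and the commutator $[i\p_t+\D_\e,P]$ have norm at most $C\kappa$ on $L^2$. The operators $P\nabla$ and $\nabla P$ have norm $\les1$. This takes care of $P\mathcal R^*$, once the first order terms in $\mathcal R^*$ are written in divergence form. It also allows us to replace $\nabla f$ by $\nabla h$ in $\mathcal R$. We arrive at
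\[
ih_t+\D_\e h=Z\cdot\nabla'h-2i\e\nabla\G\cdot\nabla h+\mathcal F_1,\qquad
\|\mathcal F_1\|\leq CK_0\kappa\|h\|+e^{CG_j}\|\mathcal F\|,
\]
with norms in $L^2(\T_{\rho(t)})$.

Because $h$ is holomorphic, the transversal term is a transport term in $(x',y)$:
\[
2\,\mathrm{Re}\big(\bar h\cdot(iZ\cdot\nabla')h\big)=\big(\mathrm{Re}(iZ)\cdot\nabla_{x'}+\mathrm{Im}(iZ)\cdot\nabla_y\big)|h|^2 .
\]
We integrate by parts on $\T_{\rho(t)}$ and obtain
\begin{align*}
-\frac d{dt}\|h\|^2\leq{}&\big(\sup|Z|-\rho'\big)\int_{\p\T_\rho}|h|^2-2\e\|\nabla h\|^2+4\e\sup|\nabla\G|\,\|\nabla h\|\|h\|\\
&+C\kappa\|h\|^2+2\|\mathcal F_1\|\|h\| .
\end{align*}
The boundary term is nonpositive, and the two terms with $\e$ add up to at most $C\kappa\|h\|^2$. We conclude by Gronwall's inequality, \eqref{kap} and $|\G|\leq CG_j$.

{\bf Case 2: $\rho=0$.} This is Doi's argument \cite{Doi}, and we only need to follow the constants. By \eqref{close}, \eqref{Us}, \eqref{Phi} and Proposition \ref{P1} b), we have $\langle x\rangle^3|u|\les\mu^3$. Thus $|B(u)|\leq M\langle x\rangle^{-3}$ with $M=\l^{1/100}$. Moreover $u_t$, and as many derivatives of $u$ as the symbolic calculus requires, are bounded by $\l_{j+1}^C$; this is what determines $m_0$. Below, $\mathcal M$ stands for any quantity bounded by $\l_{j+1}^Ce^{CM}$.

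We make the substitution $h=e+P\bar e$ as above, with no gauge and with $Y=\tB(u)$. Then
\[
ih_t+\D_\e h=B(u)\cdot\nabla h+\mathcal F_1,\qquad \|\mathcal F_1\|_{L^2}\leq K_0\mathcal M\|h\|_{L^2}+2\|\mathcal F\|_{L^2}.
\]
Let $\mathcal W$ be the Weyl quantization of $\mathbf w=\exp\big(M\frac{x\cdot\xi}{\langle x\rangle\langle\xi\rangle}\big)$. Each $S^0_{1,0}$ seminorm of $\mathbf w^{\pm1}$ is $O(e^{CM})$. In the expression for $-\frac d{dt}\langle\mathcal Wh,h\rangle$, the terms $\D h$ and $B(u)\cdot\nabla h$ produce a first order operator with principal symbol
\[
-2\xi\cdot\nabla_x\mathbf w-2\mathbf w\,\mathrm{Re}\,B(u)\cdot\xi\leq\frac{2M\mathbf w}{\langle x\rangle^3}\Big(|\xi|-\frac{|\xi|^2}{\langle\xi\rangle}\Big)\leq2Me^M .
\]
The constants in the composition formula and in the sharp G\aa rding inequality \cite[\S18.1]{Ho} are polynomial in finitely many seminorms. So these terms contribute at most $\mathcal M\|h\|_{L^2}^2$. The same inequality gives
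\[
\langle\mathcal Wh,h\rangle\geq e^{-M}\|h\|_{L^2}^2-e^{CM}\|h\|^2_{H^{-1/2}} .
\]
Applied to $\nabla h$, this shows that the viscous term contributes at most $\mathcal M\|h\|_{L^2}^2$ as well. Finally, the equation gives directly
\[
-\frac d{dt}\|h\|^2_{H^{-1/2}}\leq\mathcal M\|h\|_{L^2}^2+2\|\mathcal F_1\|_{L^2}\|h\|_{L^2}.
\]
We apply Gronwall's inequality to $\langle\mathcal Wh,h\rangle+e^{CM}\|h\|^2_{H^{-1/2}}$, which is comparable to $\|h\|_{L^2}^2$ up to factors $e^{CM}$. The resulting constant is $\exp(K_0\mathcal M)$, and $\mathcal M\leq\exp(\l^{1/50})$.
\end{proof}

\section{The exact solution}

Let $u^k$ be the backward solution of \eqref{Ee} with $u^k(t_{k+1})=\tu_k(t_{k+1})$. We follow it on $[0,t_{k+1}]$ with the radius $\rho_k(t)$ defined as follows. Let $\varsigma(t)=\l_j^{1/4}$ for $t\in I_j$, so that $\int_{t_j}^T\varsigma\leq\l_j^{-1/2}$. On $I_j$, $j\leq k$, we set
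\[
\rho_k(t)=\delta_{k+1}-\int_t^T\varsigma\quad\mbox{if }\l_j\geq k^{14},\qquad \rho_k(t)=0\quad\mbox{if }\l_j<k^{14}.
\]
We call these intervals \emph{recent} and \emph{early}, respectively. On the recent ones, which include $I_k$, we have $\rho_k\geq\delta_{k+1}/2$. Also $\rho_k\leq\rho_{k-1}$.

Suppose that \eqref{close} holds on all intervals which we cross, and that $k$ is large in terms of $K_0$. By Proposition \ref{P2}, the constant for \eqref{LE} on $I_k$ is $\l_{k+1}^{CK_0p_k}$. The recent intervals before $t_k$ cost together $\exp(CK_0\sum_{j<k}G_j)\leq\l_k^{CK_0p_k}$. The passage to $\rho=0$ costs $k^C$, by \eqref{sob}. The early intervals cost together at most
\[
\exp\big(K_0k\exp(k^{14/50})\big)\leq\exp(4^k)\leq\l_k .
\]
To summarize, the constant for \eqref{LE} is at most
\begin{equation}\label{cost}
\l_{k+1}^{CK_0p_k}\ \mbox{ on }I_k,\qquad\qquad \l_k^{CK_0p_k}\ \mbox{ on }[0,t_k].
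\end{equation}

\begin{proposition}\label{P3}
For each $m$ there is $p(m)$ with the following property. If $p_*\geq p(m_0+n)$, then $u^k$ exists on $[0,t_{k+1}]$. If in addition $p_k\geq p(m)$, then
\begin{equation}\label{conv}
\|u^k-\tu_k\|_{m,\rho_k}\leq\l_k^{-3}\ \mbox{ on }I_k,\qquad \|u^k-u^{k-1}\|_{m,\rho_k}\leq\l_k^{-3}\ \mbox{ on }[0,t_k],
\end{equation}
and $\|u^k\|_{m,\rho_k}\leq\l_{k+1}^{C_mp_k}$ on $[0,t_{k+1}]$. For $k=k_0$ the second bound in \eqref{conv} is absent.
\end{proposition}

\begin{proof}
We use induction on $k$, and write $p=p_k$. Backwards in time, \eqref{Ee} is a semilinear parabolic equation. It is locally solvable in the algebra of holomorphic functions with finite $\|\cdot\|_{m_0+n,\rho}$ norm. The solution keeps its higher regularity, and continues as long as this norm is bounded.

By \eqref{sob}, the bounds \eqref{conv} with $m=m_0+n$, for all stages up to $k$, imply
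\[
\tn{u^k-\tu_j}_{\rho_k}\leq\sum_{l\geq j}\l_l^{-2}\leq2\l_j^{-2}\qquad\mbox{on }I_j,
\]
which improves \eqref{close}. By a continuity argument, we may therefore assume that $u^k$ exists and satisfies \eqref{close} on $[t',t_{k+1}]$, and prove the stated bounds there.

{\it Step 1. High norms.} Let $u$ be a solution which satisfies \eqref{close}, and let $m>m_0$. The vector $(z^\beta\p^\a u)_{|\a|+|\beta|=m}$ solves a system \eqref{LE} with $K_0=C_m$. Indeed, the commutators with $\D_\e$ give terms of order at most $m$ with constant coefficients. In the Leibniz expansion of $Q$, the other terms of order $m$ have a first derivative of $u$ or $u^*$ as coefficient, and Lemma \ref{LC} applies. In the remaining products both factors have order at most $m-1$, and one of them has at most $(m+1)/2$ derivatives and no weight. By the Sobolev inequality,
\[
\|\mathcal F\|_{0,\rho_k}\leq C_mk^C\big(1+\|u\|_{m-1,\rho_k}\big)^2 .
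\]
The norms of order at most $m_0$ are controlled by \eqref{close}. So by \eqref{cost} and induction on $m$ we have two facts. If $\|u(t_{k+1})\|_{m,\rho_k}\leq\l_{k+1}^{C_m}$, then $\|u\|_{m,\rho_k}\leq\l_{k+1}^{C_mp}$ on $I_k$. If $\|u(t_k)\|_{m,\rho_k}\leq\l_k^{C_m}$, then $\|u\|_{m,\rho_k}\leq\l_k^{C_mp}$ before $t_k$. The constants $C_m$ do not depend on $p$.

{\it Step 2. The interval $I_k$.} The difference $e=u^k-\tu_k$ vanishes at $t_{k+1}$. It solves \eqref{LE} with $u=u^k$, with potentials bounded by $C\sup|\nabla\tu_k|$, and with the source in \eqref{res}. By \eqref{cost}, $\|e\|_{0,\rho_k}\leq\l_{k+1}^{Cp-p^2}$. By Proposition \ref{P1} and Step 1, $\|e\|_{4m,\rho_k}\leq\l_{k+1}^{C_mp}$. If $p$ is large in terms of $m$, \eqref{int} gives
\[
\|e\|_{2m,\rho_k}\leq\l_{k+1}^{-1}=\l_k^{-p^2}.
\]

{\it Step 3. The interval $[0,t_k]$.} At time $t_k$ we have
\[
u^k-u^{k-1}=(u^k-\tu_k)+(U_k^\sharp-U_k)+v_{k+1}.
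\]
By Step 2 and Proposition \ref{P1} a), b), the $\|\cdot\|_{2m,\rho_k}$ norm of this function is at most $2\l_k^{-p^2}$. Since $u^{k-1}(t_k)=\tu_{k-1}(t_k)$ has norm at most $\l_k^{C_m}$, Step 1 bounds both solutions by $\l_k^{C_mp}$ in $\|\cdot\|_{2m,\rho_k}$ before $t_k$. Their difference solves \eqref{LE} with $u=u^k$, with potentials bounded by $C\sup|\nabla u^{k-1}|$, and with no source. Hence $\|u^k-u^{k-1}\|_{0,\rho_k}\leq\l_k^{Cp-p^2}$, and \eqref{int} gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $p_*$ large, and in particular at least $p(m_0+n)$ and $p(m)$, where $m$ is the integer in the statement. For each $k_1$ we choose $\e\leq1/k_1$ so that \eqref{res} holds for all $k\leq k_1$, and we restrict the corresponding $u^{k_1}$ to $\R^n$.

Fix $j$ and $m'$, and let $k\geq j$ be such that $p_k\geq p(m')$. By Proposition \ref{P3} and \eqref{sob}, $u^k$ is bounded in $\Sigma^{m'}$ on $[0,t_j]$ independently of $\e$, and the later differences are summable. So the sequence $u^{k_1}$ is bounded in $C([0,t_j];\Sigma^{m'})$ for all $j$ and $m'$. The equation bounds its time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution $u\in C^\infty([0,T);\cS(\R^n))$ of \eqref{E}. It satisfies
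\begin{equation}\label{fin}
\|u-\tu_k\|_{\Sigma^{m_0}}\leq\l_k^{-1}\qquad\mbox{on }I_k .
\end{equation}
By \eqref{conv}, \eqref{sob} and Proposition \ref{P1} a), b), the remainder $r=u(0)-U_{k_0}$ has $\Sigma^m$ norm at most $\l_{k_0}^{-1}$. Since $T\leq\l_{k_0}^{-1/2}$, the bounds in the theorem hold with $c_0=1/(2p_*)$.

It remains to see that $u$ blows up. Let $t\in I_k$ and $|x'|\leq1$. The function $U_k$ vanishes for $x_1\geq X_k$, so (U3) at $x_1=X_{k-1}$ gives
\[
\int_{X_{k-1}}^{X_k}|U_k|\,dx_1\geq G_{k-1}/C .
\]
This interval has length $10L_k$. On it $v_{k+1}=0$, and $|u-U_k|\leq C/L_k$ by \eqref{dec}, Lemma \ref{LD} and \eqref{fin}. All these intervals lie in $[R,R+10L]$, with $L$ as in the theorem. Therefore
\[
\int_{|x'|\leq1}\int_R^{R+10L}|u(t,x)|\,dx_1\,dx'\geq G_{k-1}/C-C\qquad\mbox{for }t\in I_k,
\]
and the right side tends to infinity as $t\uparrow T$.
\end{proof}

\end{document}
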